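\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\Greedy}{\mathrm{Greedy}}

\title{Random-order Contention Resolution via Feedback:\\
A Short Proof of Tightness for Bipartite Matching under Vertex Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
MacRury and Ma proved that $(1+\sfe^{-2})/2\approx0.567$ is the optimal selectability of a Random-order Contention Resolution Scheme (RCRS) for bipartite matching under vertex arrivals. More generally, they gave a polynomial-time RCRS for graphs of odd-girth $g$ whose guarantee approaches this constant as $g\to\infty$. We give a short, self-contained proof of their theorem, for every $g$ and with the same constants. Our RCRS is the greedy algorithm, except that an edge is switched off while its probability of having been accepted is ahead of a fixed schedule. This rule corrects its own errors, so the analysis needs no induction over time, no attenuation probabilities and no concentration inequality. We also prove the matching upper bound by a direct computation of expectations.
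\end{abstract}

\section{Introduction}

A prophet inequality measures how much is lost by having to select elements online, as their random values are revealed, instead of offline. In the version relevant here, the elements are the edges of a known graph $G=(V,E)$, and the selected edges must form a matching.

\textbf{Reduction to contention resolution.}
A standard route to such an inequality is an online contention resolution scheme \cite{FSZ21}. Each edge $e$ is \textit{active} with a known probability $x_e$, where
\begin{equation}\label{eqn:polytope}
\sum_{e\ni v}x_e\le 1\qquad\forall v\in V.
\end{equation}
The scheme learns online which edges are active, and irrevocably accepts some of them so as to form a matching. It is \textit{$\alpha$-selectable} if every edge $e$ is accepted with probability at least $\alpha x_e$.

\textbf{Vertex-batched arrivals in random order.}
In the model of Ezra, Feldman, Gravin and Tang \cite{EFGT20}, it is the vertices that arrive. Each one reveals its edges to earlier vertices, of which at most one is active. We assume that the vertices arrive at independent uniform times in $[0,1]$, and call the scheme an RCRS. By the reduction in \cite{EFGT20}, an $\alpha$-selectable RCRS gives an $\alpha$-competitive algorithm for prophet secretary matching under vertex arrivals.

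\subsection{New Framework: Keeping to a Schedule}

MacRury and Ma \cite{MM24} obtain the optimal bipartite RCRS by \textit{exact selection}. An active edge arriving at time $t$ should be accepted with a prescribed probability $c(t)$, so their scheme divides $c(t)$ by an estimate of the probability that the edge is feasible and flips a coin with the resulting bias. They must show that the bias is at most $1$. This takes an induction over time, which carries two-sided multiplicative bounds for every arrival time and is conditioned on all earlier estimates being accurate.

We control only a \textit{cumulative} quantity. Let $x_e\,p_e(t)$ be the probability that $e$ has been accepted by time $t$, and fix a schedule $b(t)$. Our rule is:
\begin{center}
\textit{accept $e$ greedily while $p_e(t)\le b(t)$, and ignore $e$ while $p_e(t)>b(t)$.}
\end{center}
This rule is well-defined whatever has happened before, and it prevents any edge from getting ahead of schedule. We choose $b$ so that, as long as no edge is ahead, an edge treated greedily advances at least as fast as $b$. Hence no edge falls behind either. To run in polynomial time, we update the rule at finitely many times and estimate $p_e$ by simulation. The resulting errors are additive, and they do not accumulate.

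\subsection{Results for Vertex-batched Arrivals}

Let $g\in\{3,5,\ldots\}\cup\{\infty\}$ be the \textit{odd-girth} of $G$, that is, the least length of an odd cycle, with $g=\infty$ for bipartite graphs. Let $\alpha_g$ be the constant of \cite{MM24}, which we recall in Section~\ref{sec:schedule}. For example,
\[
\alpha_3=\frac5{12}+\frac1{4\sfe^2}>0.45,\qquad
\alpha_5=\frac{121}{240}+\frac7{16\sfe^2}>0.563,\qquad
\alpha_\infty=\frac{1+\sfe^{-2}}2>0.567.
\]
We reprove the main theorem of \cite{MM24} and its tightness (Theorems 1.1 and 1.5 of the arXiv version).

\begin{theorem}\label{thm:main}
For every $0<\eps<1$ and every graph $G$ of odd-girth $g$, there is a $(1-\eps)\alpha_g$-selectable RCRS under vertex arrivals, whose runtime is polynomial in $1/\eps$ and the size of $G,(x_e)_{e\in E}$.
\end{theorem}

The original statement has the factor $(1-\eps)^2$, which is smaller than $1-\eps$.

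\begin{theorem}\label{thm:hardness}
If an RCRS is $\alpha$-selectable on all bipartite graphs under vertex arrivals, then $\alpha\le(1+\sfe^{-2})/2$.
\end{theorem}

As a by-product, Appendix~\ref{sec:release} shows that when runtime is not a concern, $\alpha_g$ is attained exactly by greedy with one deterministic release time per edge. The two theorems do not depend on this.

\subsection{Techniques for Vertex-batched Arrivals}

\textbf{Deleting a vertex.}
An edge $(u,v)$ completed by $v$ at time $t$ is feasible when $u$ is still unmatched, and until time $t$ the process runs as if $v$ did not exist. We therefore need to know how deleting $v$ affects $u$. The bound we use (Lemma~\ref{lem:deletion}) is the correlation decay inequality of \cite{MM24}. They prove it by following the difference between two executions forward in time and extracting a path from it. We work backward from $u$ instead. Each vertex has only one possible cause for a change in its status, so the path is determined in advance.

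\textbf{Upper bound.}
We use the instance and the one-step estimate of \cite{MM24}, which adapt those of Fu et al.\ \cite{Fu21} for the complete graph. The estimate is linear in the size of the matching, so we can take expectations in place of the differential equation method.

\subsection{Further Discussion of Related Work}

\textbf{Vertex-batched arrivals.}
The optimal selectability under adversarial order is $1/2$ \cite{EFGT20}. Under random order, Fu et al.\ \cite{Fu21} obtain $8/15$ on general graphs. Their analysis unrolls a recursion with alternating signs, and our proof of Lemma~\ref{lem:deletion} can be seen as a pathwise relative of it. A separate argument in \cite{MM24}, which we do not revisit, improves $8/15$ to $0.535$. Besides the ideas credited above, we take from \cite{MM24} the description of the model by vertex choices and the differential equation for the schedule.

\textbf{Sampling and feedback.}
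Tuning an algorithm by simulating its own past goes back at least to \cite{Ma14,AGM15}, and \cite{MM24} combine it with a discretization of time. Serving a client according to how far it lags behind a target is familiar from scheduling, as in the debt-based policies of Hou, Borkar and Kumar \cite{HBK09}. Restarting the analysis from the last moment without a backlog is a standard argument from queueing. Another way to avoid exact selection is LP duality \cite{LS18}, recently applied to matchoids in \cite{MNV26}; we do not use it.

\section{Notation and Preliminaries}

Each vertex $v$ has an \textit{arrival time} $Y_v$, uniform on $[0,1]$, and a \textit{choice} $F_v$, which equals each neighbor $u$ with probability $x_{u,v}$ and is $\perp$ otherwise. All of these variables are independent, and we assume that the arrival times are distinct. The edge $e=(u,v)$ arrives at time $Y_e:=\max\{Y_u,Y_v\}$, and is active if its later endpoint chooses its earlier one. A scheme that is given only a uniformly random order can generate the times itself, by sorting $|V|$ uniform samples.

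A \textit{timetable} $O=(O_e)_{e\in E}$ assigns to each edge a finite union of intervals $O_e\subseteq[0,1]$. We call $e$ \textit{open} at the times in $O_e$, and \textit{closed} at all other times. The scheme $\Greedy(O)$ accepts an active edge if and only if the edge is open when it arrives and its earlier endpoint is unmatched. A vertex is \textit{waiting} at time $t$ if it arrived before $t$ and no edge accepted before $t$ contains it. For a fixed timetable, we define three indicators:
\begin{itemize}
\item $W_u(t)=1$ if $u$ is waiting at time $t$.
\item $W_u^{-v}(t)=1$ if $u$ is waiting at time $t$ in the \textit{run without $v$}. In this run $v$ never arrives, and all other arrival times and choices are unchanged.
\item $Z_e(t)=1$ if $Y_e\in O_e\cap[0,t]$ and the earlier endpoint of $e$ is waiting at time $Y_e$.
\end{itemize}
Set $p_e(t):=\E[Z_e(t)]$. The edge $e$ is accepted by time $t$ exactly when $Z_e(t)=1$ and $e$ is active. Given the arrival times, $Z_e(t)$ depends only on the choices of vertices arriving before $Y_e$, while activeness depends only on the choice of the later endpoint. Thus
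\begin{equation}\label{eqn:accept}
\bP[e\text{ is accepted by time }t]=x_e\,p_e(t).
\end{equation}
If $Y_v=y$, then before time $y$ the run agrees with the run without $v$, and the latter is independent of $Y_v$. Conditioning on which endpoint of $e=(u,v)$ is later, and on when it arrives, gives
\begin{equation}\label{eqn:rate}
p_e(t)=\int_{O_e\cap[0,t]}\big(\E[W_u^{-v}(y)]+\E[W_v^{-u}(y)]\big)\,dy.
\end{equation}
In particular, $p_e$ is nondecreasing, $2$-Lipschitz, and constant while $e$ is closed. Note also that $p_e(t)$ depends only on the timetable up to time $t$.

\subsection{Schedule for General Odd-girth}\label{sec:schedule}

Let $\rho(t):=2t^g/g!$, with $\rho:=0$ if $g=\infty$. The \textit{schedule} $b$ is the solution of
\begin{equation}\label{eqn:ode}
b'(t)=2\big(t-\rho(t)-b(t)\big),\qquad b(0)=0,
\end{equation}
and $\alpha_g:=b(1)$. This is the constant of \cite{MM24}. Indeed, they set $\alpha_g=\int_0^12yc(y)\,dy$, where $c$ solves
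$c(t)=1-\frac1t\int_0^t2\big(yc(y)+\frac{y^{g-1}}{(g-1)!}\big)dy$, and substituting $b(t)=\int_0^t2yc(y)\,dy$ turns this equation into \eqref{eqn:ode}. Explicitly,
\begin{equation}\label{eqn:explicit}
b(t)=\int_0^t\big(1-\sfe^{-2(t-y)}\big)\big(1-\rho'(y)\big)\,dy.
\end{equation}
On $[0,1]$ we have $0\le\rho'(y)\le y^2$, with equality on the right when $g=3$. Hence $b$ is nonnegative and nondecreasing, and $\alpha_g\ge\alpha_3>0.45$. By \eqref{eqn:ode}, $b'\le2$.

\section{General Framework for Proving Theorem~\ref{thm:main}}

We begin with two lemmas that hold for every fixed timetable. The first is the only place where the odd-girth matters, and we prove it in Section~\ref{sec:deletion}.

\begin{lemma}[Deleting a Vertex]\label{lem:deletion}
For every edge $(u,v)$ and every $t\in[0,1]$, we have $\E[W_u^{-v}(t)]\ge\E[W_u(t)]-\rho(t)$.
\end{lemma}

Let $D(t):=\max\{0,\ \max_{f\in E}p_f(t)-b(t)\}$ be the largest lead of any edge over the schedule. An open edge can lose ground only at a rate proportional to this lead.

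\begin{lemma}[Keeping Pace]\label{lem:pace}
If $e$ is open throughout $(s,1]$, then
\[
p_e(1)-b(1)\ \ge\ p_e(s)-b(s)-2\int_s^1D(y)\,dy.
\]
\end{lemma}

\begin{proof}
Let $e=(u,v)$. If $u$ has arrived, then it is either waiting or contained in exactly one accepted edge. By \eqref{eqn:accept} and \eqref{eqn:polytope},
\[
\E[W_u(y)]=y-\sum_{f\ni u}x_f\,p_f(y)\ \ge\ y-b(y)-D(y).
\]
Lemma~\ref{lem:deletion} and \eqref{eqn:ode} now give $\E[W_u^{-v}(y)]\ge b'(y)/2-D(y)$, and the same bound holds with $u$ and $v$ exchanged. Add the two bounds and integrate over $(s,1]$ using \eqref{eqn:rate}.
\end{proof}

We now define the RCRS. Fix $T\in\mathbb N$, let $t_j:=j/T$, and call the intervals $(t_j,t_{j+1}]$ \textit{phases}. Let $b_j$ be a rational number within $1/(2T)$ of $b(t_j)$. The timetable is built one phase at a time, before any real vertex arrives.

\begin{algorithm}[H]
\caption{Feedback RCRS}\label{alg:feedback}
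\begin{algorithmic}[1]
\Require $G=(V,E)$, $(x_e)_{e\in E}$, and $T\in\mathbb N$.
\State Set $Q\gets T^3|E|$, and $O_e\gets\emptyset$ for all $e\in E$.
\For{$j=0,\ldots,T-1$}
\State Simulate $Q$ fresh independent runs of $\Greedy(O)$ up to time $t_j$.
\For{$e\in E$}
\State Let $\hat p_e(j)$ be the average of $Z_e(t_j)$ over these runs.
\If{$\hat p_e(j)\le b_j$} $O_e\gets O_e\cup(t_j,t_{j+1}]$.
\EndIf
\EndFor
\EndFor
\State \Return the matching found by $\Greedy(O)$ on the real arrivals.
\end{algorithmic}
\end{algorithm}

From now on, $p_e$ and $D$ refer to the final timetable, so they are functions of the simulations. Define
\[
\Delta:=\frac1{2T}+\max_{e,j}|\hat p_e(j)-p_e(t_j)|,\qquad\delta:=\Delta+\frac2T.
\]
If $e$ is open in the phase starting at $t_j$, then $p_e(t_j)\le b(t_j)+\Delta$. If it is closed, then $p_e(t_j)\ge b(t_j)-\Delta$.

\begin{lemma}[Tracking]\label{lem:tracking}
For every outcome of the simulations and every edge $e$, we have $p_e(1)\ge\alpha_g-3\delta$.
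\end{lemma}

\begin{proof}
We first show that $D\le\delta$. Fix an edge $f$ and a time $t$. If $f$ is never open before $t$, then $p_f(t)=0$. Otherwise, let $(t_j,t_{j+1}]$ be the last phase with $t_j<t$ in which $f$ is open. Then
\[
p_f(t)\le p_f(t_{j+1})\le p_f(t_j)+2/T\le b(t_j)+\delta\le b(t)+\delta.
\]

Next, let $s$ be the end of the last phase in which $e$ is closed, with $s:=0$ if there is none. We claim that $p_e(s)\ge b(s)-\delta$. This is clear if $s=0$. If $s=t_{j+1}$, then since $b'\le2$,
\[
p_e(s)=p_e(t_j)\ge b(t_j)-\Delta\ge b(s)-\delta.
\]
As $e$ is open throughout $(s,1]$, Lemma~\ref{lem:pace} gives $p_e(1)-b(1)\ge-\delta-2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given the timetable up to time $t_j$, the estimate $\hat p_e(j)$ is an average of $Q$ independent indicators with mean $p_e(t_j)$. Hence $\E[(\hat p_e(j)-p_e(t_j))^2]\le1/(4Q)$, and
\[
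\E\Big[\max_{e,j}|\hat p_e(j)-p_e(t_j)|\Big]
\le\Big(\sum_{e,j}\E\big[(\hat p_e(j)-p_e(t_j))^2\big]\Big)^{1/2}
\le\sqrt{\frac{T|E|}{4Q}}=\frac1{2T}.
\]
Thus $\E[\delta]\le3/T$. The real arrivals are independent of the simulations, so \eqref{eqn:accept} and Lemma~\ref{lem:tracking} give
\[
\bP[e\text{ is accepted}]=x_e\,\E[p_e(1)]\ge x_e(\alpha_g-9/T).
\]
Taking $T=\lceil20/\eps\rceil$ makes $9/T\le0.45\eps\le\eps\alpha_g$, as required.

Finally, $g$ is found by breadth-first search, and each $b_j$ by a Riemann sum for \eqref{eqn:explicit}. The algorithm simulates $T^4|E|$ greedy runs, each of which needs only the choices, the order of the vertices and the phases in which they arrive. The runtime is therefore polynomial.
\end{proof}

\subsection{Proving Lemma~\ref{lem:deletion}}\label{sec:deletion}

Fix all arrival times and choices. Say that $w$ \textit{proposes} to $F_w$, at time $Y_w$, if $F_w\ne\perp$, the vertex $F_w$ arrived before $w$, and the edge $(w,F_w)$ is open at time $Y_w$. The proposal \textit{succeeds} if $F_w$ is waiting at that time. Who proposes to whom does not depend on the matching, so deleting $v$ just erases the proposals made by or to $v$.

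A vertex that is not matched on arrival is matched by the first proposal it receives. Hence, in either run, a vertex $w$ with $Y_w<y$ satisfies
\begin{equation}\label{eqn:waiting}
w\text{ is waiting at time }y\iff
\begin{array}{l}
w\text{ receives no proposal before time }y,\\
\text{and $w$ makes no successful proposal.}
\end{array}
\end{equation}
For $w\neq v$, let $d_w(y):=W_w^{-v}(y)-W_w(y)$. Suppose that $d_w(y)\ne0$, so that $Y_w<y$. There are two cases.
\begin{enumerate}
\item[(a)] \textit{Either $v$ proposes to $w$ before time $y$, or $w$ proposes to $v$.} In the first event, $W_w(y)=0$. In the second, deleting $v$ erases the proposal of $w$, so $W_w^{-v}(y)\ge W_w(y)$ by \eqref{eqn:waiting}. Either way, $d_w(y)=+1$.
\item[(b)] \textit{Neither happens.} Then $w$ makes and receives the same proposals before time $y$ in both runs. By \eqref{eqn:waiting}, $w$ proposes to $F_w\ne v$, and it is waiting at time $y$ in precisely the run where this proposal fails. That is, $d_{F_w}(Y_w)=-d_w(y)$.
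\end{enumerate}

It suffices to show that $\bP[d_u(t)=-1]\le\rho(t)$. Let $u_0:=u$, and $u_{i+1}:=F_{u_i}$ for as long as this is a vertex. Suppose that $d_u(t)=-1$, and apply (b) repeatedly. Arrival times decrease at each step, so we reach case (a) at some vertex $u_k$, where
\[
t>Y_{u_0}>Y_{u_1}>\cdots>Y_{u_k}\qquad\text{and}\qquad v\notin\{u_0,\ldots,u_k\}.
\]
The sign starts at $-1$, flips at each step, and ends at $+1$, so $k$ is odd. Both $u_0$ and $u_k$ are neighbors of $v$, so $v,u_0,\ldots,u_k$ is a cycle of odd length $k+2$. If $G$ is bipartite this is impossible, and we are done.

Otherwise $k\ge g-2$, and we claim that one of the two lists
\[
(u_0,\ldots,u_{g-1})\qquad\text{and}\qquad(u_0,\ldots,u_{g-3},\,v,\,u_{g-2})
\]
consists of $g$ distinct vertices whose arrival times are less than $t$ and decrease along the list. The first list works if $k\ge g-1$. It also works if $k=g-2$ and $u_k$ proposes to $v$, since then $u_{g-1}=v$. In the remaining case, $k=g-2$ and $v$ proposes to $u_k$ before time $Y_{u_{k-1}}$, so the second list works.

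Both lists are determined by the choices, which are independent of the arrival times. Given the choices, each list has the stated property with probability at most $t^g/g!$. Therefore $\bP[d_u(t)=-1]\le2t^g/g!=\rho(t)$. \qed

\section{Proving Theorem~\ref{thm:hardness}}

Run any RCRS on the complete bipartite graph with sides $L$ and $R$ of size $n$, where $x_e=1/n$ for all $e$. After $k<2n$ arrivals, let $M_k$ be the size of the matching, and let $N_L$ and $N_R$ count the waiting vertices on each side. Then $N_L+N_R=k-2M_k$ and $|N_L-N_R|\le n$. Let $\pi_k$ be the fraction of the $2n-k$ remaining vertices that lie in $R$.

Given the history, the next vertex is uniform among those remaining, and it chooses a uniform vertex on the opposite side. It can be matched on arrival only if its choice is waiting. Hence
\[
\E[M_{k+1}-M_k\mid\text{history}]\le\frac{\pi_kN_L+(1-\pi_k)N_R}{n}
\le\frac{k-2M_k}{2n}+\Big|\pi_k-\frac12\Big|.
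\]
The remaining vertices form a uniformly random subset, so $\pi_k$ is an average of $2n-k$ negatively correlated indicators of mean $1/2$. Its variance is thus at most $1/(4(2n-k))$, and taking expectations gives
\[
\E[M_{k+1}]\le\Big(1-\frac1n\Big)\E[M_k]+\frac k{2n}+\frac1{2\sqrt{2n-k}}.
\]
Without its last term, this recursion is solved with equality by $\mu_k=\frac12\big(k-n+n(1-1/n)^k\big)$, and $\mu_0=0$. Adding up the last terms,
\[
\E[M_{2n}]\le\mu_{2n}+\sum_{r=1}^{2n}\frac1{2\sqrt r}\le\frac{1+\sfe^{-2}}2\,n+\sqrt{2n}.
\]
An $\alpha$-selectable RCRS has $\E[M_{2n}]\ge\alpha\sum_ex_e=\alpha n$. Letting $n\to\infty$ completes the proof. \qed

\appendix

\section{Attaining $\alpha_g$ Exactly}\label{sec:release}

Phases and simulations are needed only for efficiency.

\begin{proposition}
There are release times $\tau\in[0,1]^E$ such that $\Greedy(O)$, with $O_e=[\tau_e,1]$, accepts every edge $e$ with probability exactly $\alpha_gx_e$.
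\end{proposition}

\begin{proof}
If each release time moves by at most $\eta$, then with probability at least $1-2\eta|E|$ no edge changes from open to closed, or the reverse, at its arrival time. So $p_e(1)$ is continuous in $\tau$. By Brouwer's theorem, the map
\[
\tau_e\mapsto\min\{1,\max\{0,\ \tau_e+p_e(1)-\alpha_g\}\}\qquad(e\in E)
\]
has a fixed point in $[0,1]^E$. There $\tau_e<1$ for all $e$, because $\tau_e=1$ forces $p_e(1)=0$. Hence $p_e(1)\le\alpha_g$, with equality unless $\tau_e=0$.

For $s\ge\tau_e$, Lemma~\ref{lem:pace} now gives $p_e(s)-b(s)\le2\int_s^1D(y)\,dy$. For $s<\tau_e$ this holds because $p_e(s)=0$. Thus $D(s)\le2\int_s^1D(y)\,dy$ for all $s$. It follows that $\sfe^{2s}\int_s^1D(y)\,dy$ is nondecreasing in $s$. It is also nonnegative and vanishes at $s=1$, so $D=0$. Finally, if $\tau_e=0$, then Lemma~\ref{lem:pace} with $s=0$ gives $p_e(1)\ge\alpha_g$.
\end{proof}

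\end{document}
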